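\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\D}{\mathbf D}
\newcommand{\K}{\mathbf K}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sA}{\mathsf A}
\newcommand{\sZ}{\mathsf Z}
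\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\comod}{comod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Absence of phantoms]{Absence of phantoms on products of two projective spaces and on point blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setlength{\parskip}{.04in}

\section*{Introduction}

A basic question about the bounded derived category $\D(X)$ of a smooth complex projective variety is whether its semiorthogonal components are detected by additive invariants. A nonzero admissible subcategory whose Grothendieck group and Hochschild homology vanish is called a \emph{phantom}. The first examples were found on varieties of general type \cite{GO}, \cite{BGKS}. Kuznetsov conjectured that if a category has a full exceptional collection, then every exceptional collection of the same length is full, so that no phantom appears as its complement (\cite{Ku2} Conjecture 1.10). Krah \cite{Kr} disproved this on the blow-up of $\PP^2$ at ten general points, and there are now Fano examples with phantoms in every dimension at least four (\cite{JS} Problem 21). The problem has thus become to decide which varieties are free of phantoms. Here we solve it for two basic families of arbitrary dimension.

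\begin{introthm}\label{main}
Let $X$ be either a product $\PP^n\times\PP^m$, or a bundle $\PP(\OO\oplus\OO(k))$ over $\PP^n$, where $n,m\ge1$ and $k\in\ZZ$. Then

\noindent
(i) Every nonzero admissible subcategory of $\D(X)$ has nonzero Grothendieck group and nonzero Hochschild homology.

\noindent
(ii) Every exceptional collection in $\D(X)$ of length $\operatorname{rk}K_0(X)$ is full.
\end{introthm}

The closest earlier results are the following. Pirozhkov \cite{Pi} proved (i) for del Pezzo surfaces; see also \cite{BK} for other rational surfaces. Altmann and Witt \cite{AW} proved (ii) for collections \emph{of line bundles}, on all smooth projective toric varieties of Picard rank two. For arbitrary objects, neither statement seems to have been known for any variety of dimension at least three in Theorem \ref{main}, not even for $\PP^1\times\PP^2$.

The case $k=1$ is the blow-up of $\PP^{n+1}$ at a point, and so it has consequences for all point blow-ups.

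\begin{introcor}\label{blowup}
Let $Y$ be the blow-up of a smooth projective variety $X$ of dimension at least two at finitely many distinct points. Then no phantom in $\D(Y)$ is supported on the exceptional locus. If $\omega_X$ is globally generated, then $\D(Y)$ contains no phantom.
\end{introcor}

For surfaces this is due to Pirozhkov \cite{Pi}, and it was extended to all birational morphisms of smooth projective surfaces in \cite{Kri}.

The arguments on surfaces rely on restriction to a curve, which is not available in higher dimension. We get around this by replacing projective space with something one-dimensional. Call $E$ a \emph{directed algebra} if it is given by a locally finite quiver, whose paths have bounded length, and relations of length at least two. We write $\D(E)$ for the bounded derived category of finite-dimensional right $E$-modules. Three examples will be used:

\noindent
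$\bullet$\,\, the Beilinson algebra $\Lambda_n$, with $\D(\Lambda_n)\simeq\D(\PP^n)$ \cite{Be};

\noindent
$\bullet$\,\, the path algebra $\sA_p$ of the linear quiver with $p$ vertices;

\noindent
$\bullet$\,\, the path algebra $\sZ$ of the infinite zigzag $\cdots\to\bullet\leftarrow\bullet\to\bullet\leftarrow\cdots$.

\noindent
In $\D(E)$, and in the category $\cG$ of \S3, a \emph{phantom} will mean a nonzero right admissible subcategory with $K_0=0$.

\begin{introthm}\label{specialization}
Let $E$ be a directed algebra. If $\D(\Lambda_n\otimes E)$ contains a phantom, then so does $\D(\sA_p\otimes E)$ for some $p$.
\end{introthm}

\begin{introthm}\label{grid}
The categories $\D(\sA_p\otimes\sA_q)$ and $\D(\sA_p\otimes\sZ)$ contain no phantoms.
\end{introthm}

Semiorthogonal decompositions are invariant under connected groups of automorphisms \cite{KO}. For Theorem \ref{specialization} we prove invariance under a much larger object, namely Manin's universal Hopf algebra coacting on the polynomial ring \cite{Ma}. The substitute for connectedness that this requires is proved in \S1. Raedschelders and Van den Bergh \cite{RV} described the derived category of comodules over this Hopf algebra by generators and relations. In \S2 we use their description to transport a decomposition to a quiver of type $A$. Theorem \ref{grid} is proved in \S3 by restricting to an anticanonical curve, as in \cite{Pi} and \cite{BK}; our curve is noncommutative, and its free fundamental group provides the contradiction. The geometric statements are deduced in \S4.

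\section{The Manin Hopf algebra}

\subsection{Comodules}
Let $V$ be a vector space of dimension $N=n+1\ge2$ and $S=\operatorname{Sym}V$. Let $H$ be the universal Hopf algebra coacting on the graded algebra $S$. We use right coactions, so $H$ is co-opposite to the Hopf algebra of \cite{RV}. The subspaces $\wedge^aV\subset V^{\otimes a}$ are subcomodules, and $\wedge^NV$ is invertible.

A \emph{word} is an element of the monoid freely generated by the \emph{letters} $r_1,\dots,r_{N-1}$ and an invertible element $\delta$. We put $r_0=1$ and $r_N=\delta$, and write $|\lambda|$ for the number of letters in $\lambda$. Let $\cU$ be the monoidal category whose objects are the words, with generating morphisms
$$\phi_{a,b}\colon r_{a+b}\to r_ar_b\ \ (a+b\le N),\qquad
\theta_{a,b}\colon r_a\delta^{-1}r_b\to r_{a+b-N}\ \ (a+b\ge N)$$
for $0<a,b<N$. The relations are coassociativity of $\phi$, associativity of $\theta$, and
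$$(1\otimes\theta_{b,c})\circ(\phi_{a,b}\otimes1)=\phi_{a,b+c-N}\circ\theta_{a+b,c}$$
together with its mirror image, where $\phi_{a,0}$ and $\theta_{N,c}$ are identities; see \cite{RV} \S3. This category is rigid. There is a monoidal functor $M\colon\cU\to\comod H$ with $M(r_a)=\wedge^aV$, which sends $\phi_{a,b}$ to the inclusion.

Let $\cT\subset\comod H$ consist of the direct summands of finite sums of the $M(\lambda)$. Let $\nabla(\lambda)$ be the quotient of $M(\lambda)$ by the images of the maps $\phi_{a,b}$ at all pairs of adjacent letters $r_ar_b$ in $\lambda$. For instance $\nabla(r_1^k)=S^kV$. We use the following facts from \cite{RV}, which are stated there in \S1.2 and \S1.3.

\begin{theorem}[Raedschelders--Van den Bergh]\label{RV}
\

\noindent
(i) The antipode of $H$ is bijective, and $H$ is spanned by the matrix coefficients of the $M(\lambda)$.

\noindent
(ii) The functor $M$ is fully faithful on the linearization of $\cU$, and $\K^b(\cT)\to\D^b(\comod H)$ is an equivalence. Moreover $K_0(\comod H)=\ZZ\langle r_1,\dots,r_{N-1},\delta^{\pm1}\rangle$.

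\noindent
(iii) The simple comodules are the socles $L(\lambda)$ of the $\nabla(\lambda)$. The composition factors of $M(\lambda)$ are $L(\lambda)$, once, and various $L(\mu)$ with $|\mu|<|\lambda|$.

\noindent
(iv) The comodule $H$ is a filtered union of subcomodules having finite filtrations by the $\nabla(\lambda)$, in which $\nabla(1)=\CC$ occurs once.

\noindent
(v) For $a+b<N$, the map $\nabla(\lambda r_{a+b}\mu)\to\nabla(\lambda r_a)\otimes\nabla(r_b\mu)$ induced by $\phi_{a,b}$ is injective.
\end{theorem}

\subsection{The hyperalgebra}
By (i) the algebra $H$ is finitely generated. Let $\mathfrak m$ be its augmentation ideal, and put
$$U_k=(H/\mathfrak m^{k+1})^*,\qquad U=\bigcup_kU_k.$$
Then $U$ is a Hopf algebra with bijective antipode $\kappa$, and $\Delta u-u\otimes1\in U_{k-1}\otimes U$ for $u\in U_k$. Comodules over $H$, including $H$ itself, are left $U$-modules. The quotient $H\to\OO(GL(V))$ gives $\mathfrak{gl}(V)\subset U$.

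An \emph{equivariant $H$-module} is a left $H$-module $Q$ with an action of $U$ such that $H\otimes Q\to Q$ is $U$-linear. The goal of this section is the following analogue of the local freeness of coherent sheaves with a connection.

\begin{theorem}\label{free}
Let $W$ be a finite-dimensional $U$-module. Then every subquotient of the equivariant $H$-module $H\otimes W$ is free over $H$.
\end{theorem}

We need a supply of explicit elements of $U$. Fix $0\ne\eta\in V^*$, and a basis $v_1,\dots,v_N$ of $V$ with $\eta=v_N^*$. The algebra $\CC\langle t_1,\dots,t_{N-1},g^{\pm1}\rangle$ is a Hopf algebra, with $g$ grouplike and $\Delta t_j=1\otimes t_j+t_j\otimes g$. Writing $g=1+t_N$, it coacts on $V$ by
$$v\mapsto v\otimes1+\eta(v)\sum_{j=1}^Nv_j\otimes t_j.$$
The images of the basis vectors commute with each other, since only one of them has nonscalar coefficients. So this is a coaction on $S$, and it yields an algebra map $H\to\CC\langle\!\langle t_1,\dots,t_N\rangle\!\rangle$. The target is dual to the tensor coalgebra of $V$. Hence every finite sequence $w=u_1\cdots u_k$ of vectors defines an element $\tau_w\in U$, which is multilinear in the $u_i$. These elements have the following properties.

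\noindent
(T1) $\tau_\emptyset=1$ and $\Delta\tau_w=\sum_{w=w'w''}\tau_{w'}\otimes\tau_{w''}$.

\noindent
(T2) For $f\in(\wedge^aV)^*$ we have $f\circ\tau_u=\eta\wedge\iota_uf$, and $f\circ\tau_w=0$ if $w$ has at least two entries.

\noindent
(T3) On $M(\delta^r)$, the element $\tau_{u_1\cdots u_k}$ acts by $\binom rk\prod\eta(u_i)$.

\noindent
(T4) On a given finite-dimensional $U$-module, $\tau_w$ acts by zero as soon as sufficiently many entries of $w$ lie in $\ker\eta$.

\noindent
Only (T4) needs an argument. If $w$ is a sequence of basis vectors, exactly $k$ of which lie in $\ker\eta$, then $[v_N\otimes\eta,\tau_w]=-k\tau_w$. This holds on every $M(\lambda)$ by (T1)--(T3), and therefore in $U$. So $\tau_w$ lowers the generalized eigenvalues of $v_N\otimes\eta\in\mathfrak{gl}(V)$ by $k$, and (T4) follows by multilinearity.

We also need a duality. As $S$ is commutative, $H^{\rm op}$ coacts on it. Hence $H$ has an involution which fixes the coefficients of $V$, preserves the coproduct and reverses the product. For a finite-dimensional $U$-module $X$, let $X^\dagger$ be the dual of the twist of $X$ by the induced involution of $U$. Both operations reverse tensor products, so $(X\otimes X')^\dagger\simeq X^\dagger\otimes X'^\dagger$. The functor $\dagger$ is an anti-equivalence, both on finite-dimensional $U$-modules and on $\comod H$. On the underlying $\mathfrak{gl}(V)$-modules it is the usual dual.

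\subsection{Cuspidal modules}
The \emph{width} of a nonzero finite-dimensional $U$-module is the difference between the largest and the smallest eigenvalue of $v_1\otimes v_1^*-\frac1N\id_V\in\mathfrak{sl}(V)$. It lies in $\frac1N\ZZ_{\ge0}$. We call a finite-dimensional simple $U$-module $W$ \emph{cuspidal} if it is not a composition factor of any $X\otimes W'$, with $X\in\comod H$ and $W'$ of smaller width than $W$. The trivial module is cuspidal. If $W$ is cuspidal, then so are $W^\dagger$ and $M(\delta^r)\otimes W$.

Fix a generator of $\wedge^NV$. A basis $\xi_1,\dots,\xi_N$ of $V^*$ defines a functional on $M(\lambda)$, with one factor $\xi_1\wedge\dots\wedge\xi_a$ for each letter $r_a$. Any two of these factors have zero wedge product, so it descends to $\nabla(\lambda)$. We call it a \emph{flag functional}.

\begin{proposition}\label{flag}
Let $W$ be cuspidal and let $Y\subset\nabla(\lambda)\otimes W$ be a $U$-submodule. If $(f\otimes\psi)(Y)=0$ for a flag functional $f$ and some $0\ne\psi\in W^*$, then $Y=0$.
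\end{proposition}

\begin{proof}
Let $r_{a_1},\dots,r_{a_d}$ be the letters of $\lambda$. We use induction on $\sum a_p$, for all cuspidal $W$ at once. A power of $\delta$ at the beginning of $\lambda$ does not affect submodules, and one at the end can be absorbed into $W$. The empty word is clear. We may therefore assume that $\lambda$ begins and ends with a letter.

\noindent
{\bf Step 1: the case $\lambda=r_1^k$.}
Consider graded modules over the smash product $S\#U$. This algebra is free as a right $S$-module, so injective objects are injective as graded $S$-modules. Given such a module, with associated sheaf $\cF$ on $\PP^n=\operatorname{Proj}S$, take an injective resolution and divide each term by its $S_+$-torsion, which is $U$-stable. The resulting complex $I^\bullet$ satisfies $H^j(I^\bullet)_i=H^j(\PP^n,\cF(i))$. These spaces thus become $U$-modules, functorially. Comparison with the \v Cech complex shows that $\mathfrak{sl}(V)$ acts on them in the usual way. The Koszul complexes $\wedge^\bullet V\otimes I^j$ are exact and $U$-linear, which gives a spectral sequence of $U$-modules
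$$E_1^{-i,j}=\wedge^iV\otimes H^j(\cF(-i))\Longrightarrow0.$$
In particular $\wedge^NV\otimes H^n(\cF(-N))$ is filtered by subquotients of the modules $\wedge^iV\otimes H^i(\cF(-i))$ with $0\le i\le n$. For $\cF=\OO\otimes W$ it is isomorphic to $W$.

Suppose that $Y\ne0$, and let $\cF\subset\OO\otimes W$ be the sheaf of the submodule $S\cdot Y\subset S\otimes W$. It is a nonzero homogeneous subbundle. If $f=\xi^k$, then its fiber at $[\xi]$ lies in $\ker\psi$. So $H^0(\cF)$ is a proper submodule of $W$, and is therefore zero. By Serre duality the map $H^n(\cF(-N))\to H^n(\OO(-N)\otimes W)$ is nonzero. We conclude that $W$ is a composition factor of $\wedge^iV\otimes H^i(\cF(-i))$ for some $1\le i\le n$.

Now $\cF$ is filtered by irreducible homogeneous bundles attached to weights $\nu=(\nu_1,\dots,\nu_N)$ of $W$, normalized by $\sum\nu_j=0$. All the $\nu_j$ lie in one interval $[\alpha,\beta]$, whose length is the width of $W$. By Bott's theorem, every highest weight of $H^i(\cF(-i))$ is represented by a nonincreasing sequence of the form
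$$(\nu_2-1,\dots,\nu_{i+1}-1,\ \nu_1,\ \nu_{i+2},\dots,\nu_N).$$
These sequences all have sum $-i$, first entry at most $\beta-1$, and last entry at least $\alpha$. So $H^i(\cF(-i))$ has smaller width than $W$, which contradicts cuspidality.

\noindent
{\bf Step 2: producing more functionals.}
Every other word has one of the following forms, for which we define $k'$ and $\lambda'$ as shown:
$$\begin{array}{llll}
\text{(a)}&\lambda=r_1^kr_b\mu,\quad k\ge0,\ b\ge2;&k'=k+1,&\lambda'=r_{b-1}\mu;\\[2pt]
\text{(b)}&\lambda=r_1^k\delta^rr_b\mu,\quad k\ge1,\ r\ne0;&k'=k,&\lambda'=\delta^rr_b\mu.
\end{array}$$
In both cases $\nabla(\lambda)\subset S^{k'}V\otimes\nabla(\lambda')$. This is Theorem \ref{RV}(v) in case (a), and an equality in case (b).

Let $Z\subset(M(\lambda)\otimes W)^*$ be the annihilator of the preimage of $Y$. It is stable under precomposition with $U$. Given $\eta\ne0$ and $\psi\ne0$, use (T4) to choose a sequence $w$ with $\psi\circ\tau_w\ne0$ which has as many entries in $\ker\eta$ as possible. Put $\psi^\eta=\psi\circ\tau_w$; the choice is made once and for all for each pair $(\psi,\eta)$.

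Suppose that $f_1\otimes\dots\otimes f_d\otimes\psi\in Z$, and let $u_{j+1},\dots,u_d\in\ker\eta$. We claim that
\begin{equation}\label{move}
f_1\otimes\dots\otimes f_j\otimes(\eta\wedge\iota_{u_{j+1}}f_{j+1})\otimes\dots\otimes(\eta\wedge\iota_{u_d}f_d)\otimes\psi^\eta\in Z
\end{equation}
in each of the following situations:

\noindent
$\bullet$\,\, $j=0$;

\noindent
$\bullet$\,\, case (a), with $j=k$, $f_1=\dots=f_k=\xi$ and $\xi(u_{k+1})=0$;

\noindent
$\bullet$\,\, case (b), with $j=k$ and $f_1=\dots=f_k=\xi\notin\CC\eta$.

In the first two situations, precompose with $\tau_{u_{j+1}\cdots u_dw}$. By (T1) we must sum over the ways of cutting this sequence into consecutive pieces, one for each tensor factor. Consider a nonzero term. The first $j$ letters receive empty pieces, because $\xi(u_{j+1})=0$. No $u_p$ goes to $W$, by the choice of $w$, and none goes to a power of $\delta$, by (T3). By (T2) each of the remaining $d-j$ letters receives at most one entry, so the $p$-th letter receives exactly $u_p$. As $\lambda$ ends with a letter, $W$ receives $w$. This gives \eqref{move}.

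In the third situation, choose $v$ with $\xi(v)=0$ and $\eta(v)=1$, and use the sequence $vu_{k+1}\cdots u_dw$. The same reasoning shows that $v$ must go to $\delta^r$. We get $r$ times the element in \eqref{move}, and $r\ne0$.

\noindent
{\bf Step 3: conclusion.}
Choose covectors $\eta_t$, for $-N<t\le s$, with the following properties: any $N$ of them are independent; $f$ is defined by the basis $\eta_0,\eta_{-1},\dots,\eta_{1-N}$; and the $k'$-th powers of $\eta_1,\dots,\eta_{s-N}$ span $(S^{k'}V)^*$. Put $\psi_0=\psi$ and $\psi_t=(\psi_{t-1})^{\eta_t}$. For a set of indices $J$, let $\eta_J$ be the corresponding wedge product. Up to sign $f=\bigotimes\eta_{J_p}$, where $J_p=\{0,-1,\dots,1-a_p\}$.

Fix $1\le l\le s-N$. Define target sets $J_p^*=\{l\}$ for $p\le k$ and $J_p^*=\{s,\dots,s-a_p+1\}$ for $p>k$, except that in case (a)
$$J_{k+1}^*=\{l\}\cup\{s,\dots,s-b+2\}.$$
For $t=1,\dots,s$ in turn, we replace one element of $J_p\smallsetminus J_p^*$ by $t$. We do this for all $p$ when $t\le l$, and only for $p>k$ when $t>l$. Such an element exists, since $|J_p|=|J_p^*|$ and $J_p^*$ contains an index $\ge t$, while $J_p$ does not.

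After step $t$ we have $\bigotimes\eta_{J_p}\otimes\psi_t\in Z$. Indeed, as $a_p+1\le N$, there is a vector $u_p$ which is killed by $\eta_t$ and by the retained covectors, but not by the discarded one. Apply \eqref{move} with $\eta=\eta_t$, taking $j=0$ if $t\le l$, and $j=k$, $\xi=\eta_l$ if $t>l$. In case (a) the condition $\eta_l(u_{k+1})=0$ holds because $l$ is retained in $J_{k+1}$.

Every element of $J_p^*$ is inserted at some step and never removed, so at the end $J_p=J_p^*$. Let $f'$ be the flag functional on $\nabla(\lambda')$ defined by $\eta_s,\dots,\eta_{s-N+1}$. We have shown that $\eta_l^{k'}\otimes f'\otimes\psi_s$ vanishes on $Y\subset S^{k'}V\otimes\nabla(\lambda')\otimes W$ for every $l$. Hence $f'\otimes\psi_s$ vanishes on the image of the contraction map $(S^{k'}V)^*\otimes Y\to\nabla(\lambda')\otimes W$. This image is a $U$-submodule, so it is zero by induction. Therefore $Y=0$.
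\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
First let $W$ be cuspidal. Order the weights by a generic real diagonal element $\gamma\in\mathfrak{sl}(V)$. The top weight space of $\nabla(\lambda)$ is a line, and the projection onto it is a flag functional. Applying Proposition \ref{flag} to all $\psi$ supported on the top weight space of $W$, we find that
\begin{equation}\label{top}
\text{every nonzero submodule of $\nabla(\lambda)\otimes W$ contains its whole top weight space.}
\end{equation}
This has two consequences.

First, $L\otimes W$ is simple for every simple comodule $L$. Indeed, let $Y$ be a nonzero proper submodule. By Theorem \ref{RV}(iii) and \eqref{top}, it contains the top weight space of $L\otimes W$. But its annihilator in $L^\dagger\otimes W^\dagger$ contains the dual weight space, by \eqref{top} for $-\gamma$. This is absurd.

Second, $\Hom_U(W,\nabla(\lambda)\otimes W)=0$ for $\lambda\ne1$. If $|\lambda|>0$, this is because the top weight of the target is not a weight of $W$. If $\lambda=\delta^r$, compare the traces of $\id_V\in\mathfrak{gl}(V)$ on the two simple modules. By Theorem \ref{RV}(iv) we get $\Hom_U(W,H\otimes W)=\CC$. In other words, the equivariant $H$-module $H\otimes W$ has only scalar endomorphisms.

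For $X\in\comod H$, the map $h\otimes x\mapsto hx_{(1)}\otimes x_{(0)}$ gives an isomorphism of equivariant $H$-modules
\begin{equation}\label{absorb}
H\otimes X\otimes W\simeq(H\otimes W)^{\oplus\dim X}.
\end{equation}
Let $Q\subset H\otimes W$ be a nonzero equivariant submodule. It is locally finite over $U$, so it contains a simple $U$-module, necessarily of the form $L\otimes W$. By \eqref{absorb} it then receives a nonzero map from $H\otimes W$. This map is a scalar, so $Q=H\otimes W$. Thus $H\otimes W$ is simple.

By induction on the width, every finite-dimensional simple $U$-module is a composition factor of some $X\otimes W_0$ with $W_0$ cuspidal. It follows from \eqref{absorb} that, for arbitrary $W$, the equivariant module $H\otimes W$ has finite length, with composition factors of the form $H\otimes W_0$. The same then holds for its subquotients, which are therefore free.
\end{proof}

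\section{From projective space to quivers of type $A$}

\subsection{Lifting decompositions}
Our convention is that $\Hom(\cB,\cA)=0$ in a semiorthogonal decomposition $\langle\cA,\cB\rangle$. The next lemma is a form of descent for such decompositions, in the spirit of \cite{El}.

\begin{lemma}\label{lift}
Let $\omega\colon\cE\to\cM$ be an exact functor of Grothendieck categories, and let $\langle\widehat\cA,\widehat\cB\rangle$ be a semiorthogonal decomposition of the unbounded derived category of $\cM$. Assume one of the following:

\noindent
(i) $\omega$ has an exact right adjoint $G$, and $\omega G$ preserves $\widehat\cA$.

\noindent
(ii) $\omega$ has an exact left adjoint $G$, and $\omega G$ preserves $\widehat\cB$.

\noindent
If $F\in\D^b(\cE)$ and the decomposition triangle $B\to\omega F\to A$ has bounded terms, then it is the image of a triangle $\widetilde B\to F\to\widetilde A$ in $\D^b(\cE)$.
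\end{lemma}

\begin{proof}
We treat (i); the other case is dual. Put $F_0=F$. Given $F_k$, let $\omega F_k\to A_k$ be the projection to $\widehat\cA$, and let $F_{k+1}$ be the fiber of the adjoint map $F_k\to GA_k$. The induced map $A_k\to\omega GA_k$ is split by the counit. Hence $F_{k+1}\to F_k$ induces an isomorphism on $\widehat\cB$-components, and $A_{k+1}$ is a direct summand of $\omega GA_k[-1]$. As $\omega G$ is exact, the cohomology of $A_k$ lies in degrees $\ge k+c$, for a constant $c$. Choose $m$ such that $B$ has no cohomology above degree $m$. For $k\gg0$ the triangle $B\to\omega F_k\to A_k$ shows that $\widetilde B=\tau_{\le m}F_k$ has the required property.
\end{proof}

We realize the Beilinson algebra $\Lambda=\Lambda_n$ as an algebra in $\cT$. It has idempotents $e_0,\dots,e_n$, with $e_i\Lambda e_j=M(r_{j-i})^*$ for $i\le j$ and $e_i\Lambda e_j=0$ otherwise. The multiplication is dual to the maps $\phi_{a,b}$, that is, it is the wedge product of $\wedge V^*$. This is the algebra of the collection of the bundles $\Omega^i(i)$ on $\PP^n$ \cite{Be}.

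Let $E$ be a directed algebra with trivial coaction, and put $\Pi=\Lambda\otimes E$. Denote by $e_v$ its vertex idempotents, by $\Pi_0$ their span, by $\mathfrak r$ its radical, and put $P_v=e_v\Pi$. Every module $Q$ has a functorial bar resolution, with terms $Q\otimes_{\Pi_0}\mathfrak r^{\otimes p}\otimes_{\Pi_0}\Pi$, and its length is bounded. Let $\cE_H$ and $\cE_U$ be the categories of right $\Pi$-modules in arbitrary $H$-comodules and $U$-modules respectively. In both cases $\omega$ denotes the forgetful functor to $\Mod\Pi$.

\begin{proposition}\label{equivariant}
Let $\D(\Pi)=\langle\cA,\cB\rangle$. Then each decomposition triangle $B_v\to P_v\to A_v$ lifts to a triangle $\widetilde B_v\to P_v\to\widetilde A_v$ in $\D^b(\cE_H)$.
\end{proposition}

\begin{proof}
The objects of $\D(\Pi)$ are compact and generate the unbounded derived category. So the localizing subcategories $\widehat\cA$ and $\widehat\cB$ generated by $\cA$ and $\cB$ form a semiorthogonal decomposition, and $\widehat\cA$ is the right orthogonal of the shifts of the $B_v$.

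We first lift to $\cE_U$. The left adjoint of $\omega$ is $Q\mapsto U\otimes Q$, with
$$(u\otimes q)\pi=u_{(1)}\otimes q\,(\kappa(u_{(2)})\pi).$$
The subspaces $U_k\otimes Q$ are $\Pi$-submodules, and the successive quotients are, functorially, sums of copies of $Q$. So $\omega G$ preserves every localizing subcategory. By Lemma \ref{lift}(ii), each $B_v$ is represented by a bounded complex $B$ in $\cE_U$.

For $\cE_H$, the right adjoint of $\omega$ is $Q\mapsto Q\otimes H$, with $(q\otimes h)\pi=q\pi_{(0)}\otimes h\pi_{(1)}$. It commutes with direct sums. By Lemma \ref{lift}(i), it is enough to show that
$$C=\RHom_\Pi(B,A\otimes H)$$
vanishes for every bounded complex $A\in\cA$ of finite-dimensional modules.

Compute $C$ with the bar resolution of $B$. Left multiplication on $H$, together with the action $(uf)(b)=u_{(1)}f(\kappa(u_{(2)})b)$, makes $C$ a complex of equivariant $H$-modules. It has a finite filtration whose quotients are shifts of the complexes $\Hom_{\Pi_0}(B\otimes_{\Pi_0}\mathfrak r^{\otimes p},A^q\otimes H)$. Since $B$ has finite-dimensional cohomology, the cohomology modules of these quotients are of the form $H\otimes W$, with $W$ a finite-dimensional $U$-module. By Theorem \ref{free}, the cohomology of $C$ is free over $H$.

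Now compute $C$ with a finite resolution of $B_v$ by finitely generated projectives. This represents it by a bounded complex of free $H$-modules, and shows that
$$\CC\otimes_H^{\mathbf L}C=\RHom_\Pi(B_v,A)=0.$$
If $C$ were nonzero, its top cohomology would be a nonzero free module, and would survive in this tensor product. Hence $C=0$.
\end{proof}

Let $\cP\subset\cE_H$ consist of the finite sums of objects $X\otimes P_v$ with $X\in\cT$. By adjunction $\Ext^i(X\otimes P_v,Q)=\Ext^i_H(X,Qe_v)$. So by Theorem \ref{RV}(ii) there are no higher extensions between objects of $\cP$. Every object of $\cE_H$ is a union of finite-dimensional subobjects. Using the bar resolution and Theorem \ref{RV}(ii) again, we see that $\K^b(\cP)$ is equivalent to the subcategory of $\D^b(\cE_H)$ of complexes with finite-dimensional cohomology. From now on we regard the triangles of Proposition \ref{equivariant} as triangles in $\K^b(\cP)$.

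For $F,F'\in\K^b(\cP)$, the complex $\Hom_\Pi(F,F')$ is a complex in $\cT$, since
\begin{equation}\label{hom}
\Hom_\Pi(X\otimes P_v,X'\otimes P_w)=X'\otimes e_w\Pi e_v\otimes X^*.
\end{equation}
If $\omega F\in\cB$ and $\omega F'\in\cA$, it is acyclic. By Theorem \ref{RV}(ii) it is then \emph{contractible} in $\cT$. This is the property that survives specialization.

\begin{lemma}\label{class}
If $K_0(\cB)=0$, then $[\widetilde B_v]=0$ in $K_0(\K^b(\cP))$ for every $v$.
\end{lemma}

\begin{proof}
By contractibility, the preimages of $\cA$ and $\cB$ in $\K^b(\cP)$ are semiorthogonal. They are stable under $X\otimes-$, and so by Proposition \ref{equivariant} they form a semiorthogonal decomposition. The group $K_0(\K^b(\cP))$ is a free $K_0(\comod H)$-module with basis $[P_v]$. The projection $[P_v]\mapsto[\widetilde B_v]$ is an idempotent linear endomorphism of it. By hypothesis its matrix entries lie in the kernel $\mathfrak a$ of $\dim\colon K_0(\comod H)\to\ZZ$, and hence they lie in $\bigcap_k\mathfrak a^k$.

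This intersection is zero. Indeed, the substitution $r_a\mapsto\binom Na+t_a$, $\delta\mapsto1+t_N$ embeds $K_0(\comod H)$ in $\ZZ\langle\!\langle t_1,\dots,t_N\rangle\!\rangle$. It is a restriction of the Magnus embedding of the group ring of a free group \cite{Fo}.
\end{proof}

\subsection{Specialization}
Let $\lambda$ be a word with letters $r_{a_1},\dots,r_{a_d}$. Consider the rigid monoidal category of matrices of finite-dimensional vector spaces, with rows and columns indexed by $0,\dots,d$. The tensor product is matrix multiplication.

Define $\Phi(\delta)$ to be the unit. Define $\Phi(r_a)$ to have $\CC$ in position $(k-1,k)$ if $a_k=a$, to have $\CC$ in position $(k,k-1)$ if $a_k=N-a$, and to be zero elsewhere. Then $\Phi(r_{N-a})$ is the transpose of $\Phi(r_a)$, and so it is both its left and its right dual. Send $\phi_{a,N-a}$ and $\theta_{a,N-a}$ to the coevaluation and evaluation maps, and send the generators with $a+b\ne N$ to zero.

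The two sides of each defining relation of $\cU$ contain the same number of generators with $a+b\ne N$. The relations containing none are the zigzag identities for duals. So $\Phi$ is a monoidal functor on $\cU$. By Theorem \ref{RV}(ii) it extends to $\cT$, and to a triangulated functor on $\D^b(\comod H)$.

\begin{lemma}\label{detect}
Let $X\in\D^b(\comod H)$ be nonzero. Choose $\lambda$ with $d=|\lambda|$ maximal such that $L(\lambda)$ is a composition factor of its cohomology. Then the complex $\Phi(X)_{0,d}$ is not acyclic.
\end{lemma}

\begin{proof}
Each letter changes the matrix index by one, so $\Phi(M(\mu))_{0,d}=0$ when $|\mu|<d$. By Theorem \ref{RV}(iii) and induction, $\Phi(L(\mu))_{0,d}\simeq0$ when $|\mu|<d$. For the same reason $\Phi(L(\mu))_{0,d}\simeq\Phi(M(\mu))_{0,d}$ when $|\mu|=d$, and this is concentrated in degree zero. Hence $\Phi(-)_{0,d}$ is $t$-exact on complexes whose composition factors $L(\mu)$ have $|\mu|\le d$. It sends $L(\lambda)$ to $\CC$.
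\end{proof}

\begin{proof}[Proof of Theorem \ref{specialization}]
Let $\D(\Pi)=\langle\cA,\cB\rangle$, with $\cB$ a phantom. For some $v$ and $w$ the complex $X=\widetilde B_ve_w$ is not acyclic. Choose $\lambda$ and $\Phi$ as in Lemma \ref{detect}.

Adding up the entries of $\Phi(\Lambda)$ gives an algebra $\Lambda'$ with vertices $(k,i)$, where $0\le k\le d$ and $0\le i\le n$. Its radical has square zero, because $\Phi(\phi_{a,b})=0$ for $a+b<N$. Put $c_k=a_1+\dots+c_0+a_k$, where $c_0=0$. The vertices $(k,i)$ and $(k',j)$ are joined by an arrow exactly when $|k-k'|=1$ and $c_k+i\equiv c_{k'}+j\pmod N$, and the arrow is then unique. So $\Lambda'$ is a product of $N$ radical square zero algebras, each on an orientation of the Dynkin diagram $A_{d+1}$. Each factor is derived equivalent to $\sA_{d+1}$ by \cite{AH}.

Apply $\Phi$ to a module in $\cP$ and take the $k$-th row. This gives a functor $\Phi_k$ to projective $\Lambda'\otimes E$-modules, with
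$$\Phi_k(X\otimes P_v)=\bigoplus_l\Phi(X)_{k,l}\otimes P_{(l,v)}.$$
A monoidal functor preserves duals. So by \eqref{hom} we have isomorphisms of complexes
$$\Hom_{\Lambda'\otimes E}(\Phi_kF,\Phi_lF')\simeq\Phi\big(\Hom_\Pi(F,F')\big)_{l,k}.$$
For $F=\widetilde B_v$ and $F'=\widetilde A_w$ the right-hand side is contractible. Hence the thick subcategories $\cA'$ and $\cB'$, generated by all the $\Phi_k\widetilde A_v$ and all the $\Phi_k\widetilde B_v$ respectively, are semiorthogonal. The triangles
$$\Phi_k\widetilde B_v\longrightarrow P_{(k,v)}\longrightarrow\Phi_k\widetilde A_v$$
show that $\D(\Lambda'\otimes E)=\langle\cA',\cB'\rangle$. They also show that the summand $K_0(\cB')$ of the Grothendieck group is generated by the classes $[\Phi_k\widetilde B_v]$. These vanish by Lemma \ref{class}. On the other hand $\cB'\ne0$ by Lemma \ref{detect}. The part of $\cB'$ lying in a suitable factor is therefore a phantom in $\D(\sA_{d+1}\otimes E)$.
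\end{proof}

\section{Products of two quivers of type $A$}

\subsection{A grid and its anticanonical curve}
We view a poset as a linear category, with $\Hom(c,c')=\CC$ for $c\le c'$ and zero otherwise. Modules are contravariant functors, and $P_c=\Hom(-,c)$. Let $\Omega$ be the ordered set consisting of a copy of $\ZZ$ followed by a second copy $\{b'\mid b\in\ZZ\}$. Each $u\in\Omega$ has a predecessor $u-1$.

Let $\cI(\Omega)$ be the thick subcategory of perfect complexes generated by the interval modules $P_v/P_u$ with $u<v$, and define $\cI(\ZZ)$ in the same way. Let $R$ be the poset $\ZZ\times\Omega$, and let $\cG$ be the thick subcategory of perfect complexes over $R$ generated by the \emph{columns} $(P_i/P_{i-1})\boxtimes(P_v/P_u)$. Thus $\cG$ is the tensor product of the dg categories $\cI(\ZZ)$ and $\cI(\Omega)$.

\begin{lemma}\label{embed}
The categories $\D(\sA_p\otimes\sA_q)$ and $\D(\sA_p\otimes\sZ)$ are equivalent to admissible subcategories of $\cG$.
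\end{lemma}

\begin{proof}
In $\cI(\ZZ)$ or $\cI(\Omega)$, any $p$ consecutive simple modules form an exceptional collection, which generates an admissible copy of $\D(\sA_p)$. Admissibility is preserved by tensor products, so it remains to see that $\cI(\Omega)\simeq\D(\sZ)$.

Put $I_{a,b}=P_{b'}/P_a$ for $a,b\in\ZZ$. The complex $\RHom(I_{a,b},I_{c,d})$ is $\CC$ if $a\le c$ and $b\le d$, is $\CC[-1]$ if $a>c$ and $b>d$, and is zero otherwise. So the $I_{a,b}$ with $a+b\in\{0,1\}$ have no higher extensions, and their endomorphism algebra is $\sZ$. They generate, since the cones of the maps between them give all the simple modules.
\end{proof}

On $\ZZ$ or on $\Omega$, exactly one of $u\le v-1$ and $v\le u$ holds. This gives an exact sequence of bimodules
$$0\longrightarrow\Hom(u,v-1)\longrightarrow\CC\longrightarrow\Hom(v,u)^*\longrightarrow0.$$
The constant bimodule $\CC$ is acyclic on the complexes $[P_u\to P_v]$. Let $\mathsf t$ be the translation $P_{(i,u)}\mapsto P_{(i-1,u-1)}$. Taking the tensor product of the two sequences, we obtain Serre duality on $\cG$, as a quasi-isomorphism of dg bimodules:
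\begin{equation}\label{serre}
\RHom(F,\mathsf tF'[2])\simeq\RHom(F',F)^*.
\end{equation}

Let $D$ be the quotient of $R$ by the morphisms that strictly increase both coordinates. The remaining non-identity morphisms are \emph{horizontal} or \emph{vertical}, according as they change the first or the second coordinate. The composition of a horizontal and a vertical morphism is zero. Write $j^*=-\otimes^{\mathbf L}_RD$, and $j_*$ for restriction of scalars. The $D$-module represented by $c$ is $P_c/\mathsf tP_c$, so there is a triangle of functors
\begin{equation}\label{divisor}
\mathsf t\longrightarrow\id\longrightarrow j_*j^*.
\end{equation}
In view of \eqref{serre}, $D$ behaves like an anticanonical divisor.

The full subcategory of $D$ on a finite subgrid is a gentle algebra. By \cite{BM}, every perfect complex over $D$ is therefore uniquely a direct sum of string and band complexes. In our case these look as follows. A \emph{string complex} is given by a walk $c_0,\dots,c_s$ in which consecutive points are distinct, and are joined alternately by horizontal and vertical morphisms, in either direction. It has one projective for each point of the walk, and these morphisms form its differential. A \emph{band complex} is given in the same way by a primitive closed walk, with the projectives tensored by a vector space, and with a Jordan block $J$ as monodromy around the walk. The size of $J$ is an invariant of the complex.

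\begin{lemma}\label{bands}
If $0\ne F\in\cG$, then $j^*F$ is a nonzero direct sum of band complexes.
\end{lemma}

\begin{proof}
The functor $j^*$ preserves minimal complexes of projectives, so $j^*F\ne0$. Consider the functor from $D$ to vector spaces which sends every object to $\CC$, horizontal morphisms to $1$ and vertical morphisms to $0$. Consider also the functor with the two roles exchanged. Both send $j^*$ of the four-term resolution of a column to an acyclic complex, so both kill $j^*\cG$. An endpoint of a string lacks either a horizontal or a vertical neighbor. Hence one of the two functors does not kill the corresponding string complex.
\end{proof}

\subsection{Twisting by unipotent local systems}
Let $h$ be any function from $\ZZ\times\Omega$ to upper unitriangular $r\times r$ matrices. For a $D$-module $Q$, put $\rho_hQ=Q\otimes\CC^r$. Vertical morphisms act through the first factor, while the action of a horizontal morphism $c\to c'$ is tensored with $h(c)h(c')^{-1}$. This is again a $D$-module, since the mixed compositions act by zero. We have an exact sequence of exact functors
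\begin{equation}\label{unipotent}
0\longrightarrow\id\longrightarrow\rho_h\longrightarrow\rho_{h'}\longrightarrow0,
\end{equation}
where $h'$ is obtained by deleting the first row and column.

\begin{lemma}\label{moved}
If $0\ne F\in\cG$, then $\rho_hj^*F\not\simeq(j^*F)^{\oplus r}$ for some $r$ and $h$.
\end{lemma}

\begin{proof}
Choose a band summand of $j^*F$ whose Jordan block $J$ is as large as possible. Let its walk be $c_0,\dots,c_s=c_0$, starting with a horizontal step. The functor $\rho_h$ multiplies each projective by $\CC^r$, and tensors a horizontal morphism $c\to c'$ with $h(c')h(c)^{-1}$. It therefore keeps the walk and replaces $J$ by $J\otimes w(h)$, where
$$w(h)=h(c_{s-1})h(c_{s-2})^{-1}\cdots h(c_1)h(c_0)^{-1}.$$
Consecutive points are distinct, so $w$ is a nonempty reduced word in the free group on the points. By the Magnus embedding, some unitriangular $h$ has $w(h)\ne1$. Then $J\otimes w(h)$ has a Jordan block larger than $J$.
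\end{proof}

\begin{proof}[Proof of Theorem \ref{grid}]
By Lemma \ref{embed} it suffices to show that a right admissible subcategory $\cB\subset\cG$ with $K_0(\cB)=0$ is zero.

The category $\cG$ is a filtered union of subcategories with full exceptional collections. So the Chern character $K_0(\cG)\otimes\CC\to\HH_\bullet(\cG)$ is an isomorphism. Both sides are additive in semiorthogonal decompositions, and hence $\HH_\bullet(\cB)=0$.

We work in the derived categories of dg functors from $\cB$ to complexes of $R$-modules and of $D$-modules. Let $\iota$ be the inclusion of $\cB$, regarded as an object of the first. By \eqref{serre},
$$\RHom(\iota,\mathsf t\iota[2])\simeq\RHom_{\cB\otimes\cB^{\rm op}}(\cB,\cB^*)\simeq\HH_\bullet(\cB)^*=0;$$
compare \cite{Ku1}. It follows from \eqref{divisor} that $j^*$ is fully faithful on the triangulated subcategory generated by $\iota$. We can therefore lift \eqref{unipotent}, by induction on $r$. That is, there are objects $\Xi_h$ in this subcategory, and triangles $\iota\to\Xi_h\to\Xi_{h'}$ which $j^*$ takes to
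$$j^*\iota\longrightarrow\rho_hj^*\iota\longrightarrow\rho_{h'}j^*\iota.$$

For $B\in\cB$, call a morphism $j^*B\to Q$ \emph{universal} if $\Hom(B',B)\to\Hom(j^*B',Q)$ is bijective for all $B'\in\cB$. In that case $Q$ determines $B$ up to isomorphism. Let $C$ be a column, regarded as a $D$-module, and let $B$ be the projection of $j_*C$ to $\cB$. Adjunction gives a universal morphism $j^*B\to C$. By induction on $r$ and the five lemma, the morphism
$$j^*\Xi_h(B)\simeq\rho_hj^*B\longrightarrow\rho_hC$$
is universal as well. Horizontal morphisms act by zero on $C$, so $\rho_hC=C^{\oplus r}$. Hence $\Xi_h(B)\simeq B^{\oplus r}$, and so
$$\rho_hj^*B\simeq(j^*B)^{\oplus r}\quad\text{for all }r\text{ and }h.$$
By Lemma \ref{moved} we get $B=0$. As the columns generate $\cG$, we conclude that $\cB=0$.
\end{proof}

\section{The geometric statements}

\begin{proof}[Proof of Theorem \ref{main}]
The variety $X$ has a full exceptional collection of line bundles. So for every admissible $\cB\subset\D(X)$, the group $K_0(\cB)$ is free and $\HH_\bullet(\cB)\simeq K_0(\cB)\otimes\CC$. Both statements therefore follow if we rule out a decomposition $\D(X)=\langle\cA,\cB\rangle$ with $\cB\ne0$ and $K_0(\cB)=0$.

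If $X=\PP^n\times\PP^m$, then $\cB$ is a phantom in $\D(\Lambda_n\otimes\Lambda_m)$. Theorem \ref{specialization} produces a phantom in some $\D(\sA_p\otimes\Lambda_m)$. A second application produces one in some $\D(\sA_p\otimes\sA_q)$. This contradicts Theorem \ref{grid}.

Now let $X=\PP(\OO\oplus\OO(k))$, with $\Gm$ scaling the fibers. The forgetful functor from equivariant quasicoherent sheaves has an exact right adjoint $G$. For $A\in\cA$ and $B\in\cB$, the complex $\RHom(B,\omega GA)$ is a perfect complex on $\Gm$ with fibers $\RHom(B,g^*A)$. These vanish, because connected groups of automorphisms preserve semiorthogonal components \cite{KO}. By Lemma \ref{lift}(i), the preimages of $\cA$ and $\cB$ form a semiorthogonal decomposition $\langle\widetilde\cA,\widetilde\cB\rangle$ of $\D([X/\Gm])$.

The line bundles of a full exceptional collection can be linearized, so $\widetilde\cB\ne0$. They give a basis of $K_0([X/\Gm])$ over $\ZZ[q^{\pm1}]$. The projection to $K_0(\widetilde\cB)$ is an idempotent matrix which vanishes at $q=1$, and hence it is zero. So $\widetilde\cB$ is a phantom.

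Since $X$ is the $\PP^1$-bundle associated to a $\Gm$-torsor on $\PP^n$, we have
$$[X/\Gm]\simeq\PP^n\times[\PP^1/\Gm].$$
The linearizations of $\OO$ and $\OO(1)$ generate $\D([\PP^1/\Gm])$, have no higher extensions, and have endomorphism algebra $\sZ$. Hence $\D([X/\Gm])\simeq\D(\Lambda_n\otimes\sZ)$. Theorem \ref{specialization} now produces a phantom in some $\D(\sA_p\otimes\sZ)$, again contradicting Theorem \ref{grid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{blowup}]
Let $\dim X=n+1$, and let $\cB\subset\D(Y)$ be a phantom supported on the exceptional locus. It splits as an orthogonal sum over the exceptional divisors, so we may assume that it is supported over a single point $x$. Choose an \'etale map from a neighborhood of $x$ to $\PP^{n+1}$ such that $x$ is the only preimage of its image $o$. It induces an equivalence between the dg categories of perfect complexes supported on the exceptional divisors over $x$ and over $o$ (\cite{TT} Theorem 2.6.3). Thus $\cB$ embeds in the derived category of
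$$\operatorname{Bl}_o\PP^{n+1}=\PP(\OO\oplus\OO(1)).$$
Its image is admissible, because $\cB$ is smooth and proper. This contradicts Theorem \ref{main}.

If $\omega_X$ is globally generated, then the base locus of $|\omega_Y|$ lies in the exceptional locus. By the main theorem of \cite{KO}, a semiorthogonal component of $\D(Y)$ either is supported on this base locus, or contains the structure sheaves of all points outside it. In the second case its Grothendieck group is nonzero.
\end{proof}

\section{Further remarks and problems}

\noindent
{\bf More factors.}
Theorem \ref{specialization} applies to any number of factors. For instance, a phantom on a product of three projective spaces would give one in some $\D(\sA_p\otimes\sA_q\otimes\sA_r)$. The argument of \S3, however, needs the anticanonical divisor to be a curve. We make no claim about three or more factors.

\noindent
{\bf Fano threefolds.}
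Problem 21 of \cite{JS} asks whether a Fano threefold can contain a phantom. Theorem \ref{main} excludes $\PP^1\times\PP^2$, the blow-up of $\PP^3$ at a point, and $\PP(\OO\oplus\OO(2))$ over $\PP^2$. It does not decide the general question.

\noindent
{\bf Further questions.}
The smooth projective toric varieties of Picard rank two are the split projective bundles over projective spaces. Theorem \ref{main} covers those which are products or have one-dimensional fibers. For the others, the Manin Hopf algebra of the fiber no longer coacts. The result of \cite{AW} for line bundles suggests the following.

\begin{question}
Is every smooth projective toric variety of Picard rank two free of phantoms?
\end{question}

\end{document}
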